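\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}^2_\uparrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
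\newcommand{\cT}{\mathcal{T}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\cvgp}{\stackrel{\mathbb P}{\to}}

\title{The half-space directed landscape from commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne and Zhang showed that half-space exponential last passage percolation, with a subcritical or critically scaled boundary, converges to a limit called the half-space directed landscape. We give a short proof of this theorem for all of these boundary parameters.

The main step is that two subsequential limits commute in law under metric composition. In a Lindeberg exchange, this lets us move the exchanged time slab to the very end. There it does not feel the boundary, and it enters only through independent Airy$_2$ processes. The proof needs no half-space distribution formulas, joint stationary measures or line ensembles, and uses neither the KPZ fixed point nor the full-space directed landscape.
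\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Planar last passage percolation (LPP) is a basic model in the Kardar-Parisi-Zhang (KPZ) universality class. With exponential weights, its scaling limit was found in stages. One passage time has Tracy-Widom fluctuations \cite{Joh00}, and the passage times to one endpoint converge to the Airy$_2$ process \cite{BF08,BP08}. The growth from one general initial condition converges to the KPZ fixed point \cite{MQR21}. All passage times together converge to the directed landscape \cite{DOV22,DV21}.

In \emph{half-space} LPP, paths stay on one side of the diagonal, and the diagonal weights have their own rate. Here one-point and multi-point limits from a boundary point were found in \cite{BR01,BBCS18}, and the half-space KPZ fixed point in \cite{Zha24}. Dauvergne and Zhang \cite{DZ26} then constructed the full limit. They build joint stationary measures, prove tightness using an identity from \cite{BW23}, and identify marginals of the subsequential limits by \cite{Zha24}. Uniqueness comes from the Lindeberg exchange of \cite{DZ24}, whose main cost is a quantitative estimate on the branching of geodesics. More recently, Syed \cite{Sye26} gave a second construction at the critical point $\rho=0$, using the multi-path Airy sheet, line ensembles and geodesic watermelons.

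In this paper we give a simpler proof of the convergence theorem of \cite{DZ26}. We keep the exchange of thin time slabs, but arrange that the exchanged slab is always the last one, so that no branching estimate is needed. The only results on LPP that we take from the literature are three older facts about the full-space model: two lower tail bounds, and finite dimensional convergence to the Airy$_2$ process. They are stated in Theorem \ref{T:inputs}.

\subsection{The convergence theorem}

Fix $\alpha>0$. On $\Z^2_\ge=\{(i,j)\in\Z^2:i\ge j\}$, take independent weights with $X(i,j)\sim\Exp(1)$ for $i>j$ and $X(i,i)\sim\Exp(\alpha)$. Write $X(u;v)$ for the largest total weight of an up-right path from $u$ to $v$ in $\Z^2_\ge$, endpoints included, and $X(u;v)=-\infty$ if no such path exists. Let
\[
\HH=\{(x,s;y,t)\in\R^4: x,y\ge0,\ s<t\},\qquad (x,s)_n=(\lfloor ns+2^{5/3}n^{2/3}x\rfloor,\lfloor ns\rfloor),
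\]
and define on $\HH$ the function
\begin{equation}\label{E:Ln}
\cL_n(x,s;y,t)=\frac{X((x,s)_n;(y,t)_n)-4n(t-s)-2^{8/3}n^{2/3}(y-x)}{2^{4/3}n^{1/3}}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{DZ26}}]\label{T:main}
Suppose that either
\begin{enumerate}[nosep,label=(\roman*)]
\item $\alpha>\frac12$ is fixed, or
\item $\alpha=\frac12-2^{-4/3}\rho n^{-1/3}$ with $\rho\in\R$ fixed.
\end{enumerate}
Then $\cL_n$ has a limit in law as $n\to\infty$, for the topology of uniform convergence on compact sets. The limit is a random continuous function $\HH\to\R$, and in case (i) its law does not depend on $\alpha$.
\end{theorem}

The limit is the \textbf{half-space directed landscape} $\cL^\rho$, with $\rho=-\infty$ in case (i).

\begin{remark}[Scope]
Our proof of case (i) applies whenever $n^{1/3}(\alpha-\frac12)\to\infty$. The paper \cite{DZ26} has further results which we neither use nor reprove. They include sharp tail bounds, the stationary horizons, a characterization of $\cL^\rho$ by its KPZ fixed point marginals, and the convergence of Poisson-avoiding metrics.
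\end{remark}

\subsection{Ingredients: commutation, exchange and tightness}

\subsubsection{Commutation}

Let $\cM$ and $\cQ$ be two subsequential limits with the same boundary parameter. Write $\cM_s(x,y)=\cM(x,0;y,s)$, and let $K\diamond K'(x,y)=\sup_z[K(x,z)+K'(z,y)]$ denote metric composition. The new ingredient is the identity
\begin{equation}\label{E:intro-comm}
\cM_s\diamond\cQ_t\eqd\cQ_t\diamond\cM_s,
\end{equation}
where the factors are independent. The two limits come from lattices with unrelated mesh sizes. However, both lattices fit into one inhomogeneous exponential LPP model, as two consecutive blocks of parameters. The rectangle that joins the blocks converges to the identity for $\diamond$. Since the passage times are invariant under permuting parameters, the blocks can be swapped.

The half-space permutation invariance is from \cite[Section 2.2]{DZ26}, which builds on \cite{BC23}; full-space versions are in \cite{Dau22,BEMSS25}. We include a short proof. It uses the Burke property, as in \cite{BEMSS25}, and a $2\times2$ matrix identity of the kind found in \cite{NY04}.

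\subsubsection{Exchange at the final time}

As in \cite{DZ24,DZ26}, we turn $\cQ_t$ into $\cM_t$ by replacing slabs of duration $r$ one at a time. By \eqref{E:intro-comm}, each step compares $G\diamond\cQ_r$ with $G\diamond\cM_r$ for some independent $G$. We only need to evaluate these at finitely many endpoints $y>0$. For small $r$, the last slab then matters only near those endpoints, which are far from each other and from the boundary. For both $\cM$ and $\cQ$, it therefore looks like a family of independent Airy$_2$ processes. Each step costs $O(r^2)$ in total variation, and there are $t/r$ steps.

\subsubsection{Tightness}

All our upper tail bounds come from one exponential moment inequality. It is the argument of \cite{EJS20} for an identity of Rains \cite{Rai00}, run in an inhomogeneous version of the stationary half-space model of \cite{BFO20}. Crossing paths then turns one-point bounds into two-point bounds. Related arguments appear in \cite{BG21,FO22} and \cite[Section 3]{DZ26}. We make no attempt to get good H\"older exponents.

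\subsection*{Organization of the remaining text}
Section \ref{S:general} introduces the inhomogeneous model and proves permutation invariance. Section \ref{S:estimates} has the one-point and two-point bounds. Section \ref{S:limits} proves tightness and \eqref{E:intro-comm}, and Section \ref{S:unique} completes the proof of Theorem \ref{T:main}. Section \ref{S:open} lists two questions.

\subsection*{Notation and conventions}
$\Exp(a)$ is the exponential law of rate $a$, and $\Exp(\infty)=0$. Paths are up-right lattice paths, and a geodesic is a path of maximal weight between its endpoints. The vertex $(i,j)$ lies in column $i$ and row $j$. The constants $C,c>0$ may change from line to line. We use $O(a)$ for a deterministic quantity bounded by $Ca$, and $\cO(a)$ for a random variable $Z$ with $\E|Z|^m\le C_ma^m$ for every $m\in\N$.

\section{Half-space LPP with general parameters}\label{S:general}

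In this section we define the model that will hold two lattices at once, and prove its key symmetry.

\subsection{The model}

\begin{definition}\label{D:model}
Take positive parameters $(\ga_i)_{i\in\Z}$ and $-\infty\le\rho<\inf_i\ga_i$. On $\Z^2_\ge$, take independent weights
\[
W(i,j)\sim\Exp(\ga_i+\ga_j)\quad(i>j),\qquad W(i,i)\sim\Exp(\ga_i-\rho).
\]
Let $W(u;v)$ be the passage time from $u=(u_1,u_2)$ to $v=(v_1,v_2)$, and set
\[
L(u;v)=W(u;v)-\sum_{i=u_1}^{v_1}\ga_i^{-1}-\sum_{j=u_2}^{v_2}\ga_j^{-1}.
\]
For a path $\pi$ from $u$ to $v$, let $L(\pi)$ be its weight with the same centering.
\end{definition}

We will use three elementary facts.
\begin{itemize}[nosep]
\item \textbf{Reflection.} The map $(i,j)\mapsto(-j,-i)$ reverses paths, exchanges rows with columns, and gives the model with parameters $(\ga_{-i})_{i\in\Z}$.
\item \textbf{Ordering.} Two disjoint paths have the same left-to-right order in all rows that both visit. The left path is the higher one in all columns that both visit.
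\item \textbf{Crossing.} If a path $\pi$ from $u$ to $v$ meets a path $\pi'$ from $u'$ to $v'$, then switching them at a common vertex gives
\begin{equation}\label{E:cross}
L(\pi)+L(\pi')\le L(u;v')+L(u';v).
\end{equation}
\end{itemize}
We also need the classical Burke property; see for example \cite{BCS06}.

\begin{lemma}\label{L:burke}
If $I\sim\Exp(a)$, $J\sim\Exp(b)$ and $w\sim\Exp(a+b)$ are independent, then
\[
\big(w+(I-J)_+,\ w+(J-I)_+,\ I\wedge J\big)\eqd(I,J,w).
\]
\end{lemma}

\begin{proof}
The variable $I\wedge J\sim\Exp(a+b)$ is independent of $I-J$, and the map exchanges it with $w$.
\end{proof}

\subsection{Permuting the parameters}

\begin{prop}\label{P:perm}
Let $\rho$ be finite and $N\in\N$. The joint law of $\big(L(1,j;i,N): j\le0,\ i>N\big)$ is unchanged when $\ga_1,\dots,\ga_N$ are permuted.
\end{prop}

We first treat two parallel lines.

\begin{lemma}\label{L:two-line}
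Let $d>0$, and let $A_i\sim\Exp(\beta_i)$ and $B_i\sim\Exp(\beta_i+d)$, $1\le i\le m$, be independent. The joint law of
\[
T(x,y)=\max_{x\le l\le y}\Big(\sum_{i=x}^lA_i+\sum_{i=l}^yB_i\Big),\qquad 1\le x\le y\le m,
\]
is unchanged when the rates of $A_i$ and $B_i$ are exchanged for all $i$.
\end{lemma}

\begin{proof}
Take an independent $J_0\sim\Exp(d)$, and define recursively
\[
A_i'=A_i\wedge J_{i-1},\qquad B_i'=B_i+(A_i-J_{i-1})_+,\qquad J_i=B_i+(J_{i-1}-A_i)_+.
\]
By Lemma \ref{L:burke} and induction, the $A_i',B_i'$ are independent and have the exchanged rates. Consider the matrices
\[
V(A,B)=\begin{pmatrix}A&A+B\\-\infty&B\end{pmatrix},\qquad U(J)=\begin{pmatrix}0&-\infty\\-J&0\end{pmatrix},
\]
multiplied in the $(\max,+)$ algebra. Since $A_i'+B_i'=A_i+B_i$ and $B_i'-J_i=A_i-J_{i-1}$, we have
\[
U(J_{i-1})V(A_i,B_i)=\begin{pmatrix}A_i&A_i+B_i\\A_i-J_{i-1}&B_i'\end{pmatrix}=V(A_i',B_i')U(J_i).
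\]
Now $T(x,y)$ is the upper right entry of $V(A_x,B_x)\cdots V(A_y,B_y)$. Multiplying a matrix by $U(J)$ on either side does not change its upper right entry. Hence $(A,B)$ and $(A',B')$ have the same $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:perm}]
The centering is symmetric in $\ga_1,\dots,\ga_N$, so we may work with $W$. It is enough to consider finitely many endpoints, and to exchange $\ga_k<\ga_{k+1}$ for some $1\le k<N$. Call the set of vertices with a coordinate in $\{k,k+1\}$ the \emph{band}. Arrange its weights, except for $W(k+1,k)$, in two lines indexed by $l\in\Z\setminus\{k+1\}$:
\[
(A_l,B_l)=\begin{cases}(W(k,l),\,W(k+1,l)),&l<k,\\ (W(k,k),\,W(k+1,k+1)),&l=k,\\ (W(l,k),\,W(l,k+1)),&l>k+1.\end{cases}
\]
Exchanging $\ga_k$ and $\ga_{k+1}$ exchanges the rates of $A_l$ and $B_l$, and changes no other rate. Lemma \ref{L:two-line} applies with $d=\ga_{k+1}-\ga_k$. So it suffices to show that our passage times depend on $(A,B)$ only through $T$.

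A path between our endpoints visits the band in segments of three kinds. With $j,j'<k$ and $i,i'>k+1$, the largest weight of a segment inside the band is
\begin{align*}
&T(j,j') &&\text{from }(k,j)\text{ to }(k+1,j'),\\
&T(i,i') &&\text{from }(i,k)\text{ to }(i',k+1),\\
&W(k+1,k)+\max\big\{T(j,i'),\ T(j,k-1)+T(k+2,i')\big\} &&\text{from }(k,j)\text{ to }(i',k+1).
\end{align*}
Indeed, every segment of the third kind contains $(k+1,k)$. Those which touch the diagonal correspond exactly to the terms of $T(j,i')$. The others pass through $(k+1,k-1)$ and $(k+2,k)$. Maximizing over the entry points, the exit points and the parts outside the band finishes the proof.
\end{proof}

\section{Moderate deviation estimates}\label{S:estimates}

In this section we prove the bounds needed for tightness. We begin with the results that we quote. Let $Y(u;v)$ denote passage times for i.i.d.\ $\Exp(1)$ weights on all of $\Z^2$, and let $\mu(k,l)=(\sqrt k+\sqrt l)^2$.

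\begin{theorem}\label{T:inputs}
There are absolute constants $C,c>0$ for which the following hold.
\begin{enumerate}
\item \textup{(\cite[Theorem 2]{LR10}, with \cite[Proposition 1.4]{Joh00})} For $k\ge l\ge1$ and $0<\eps\le1$,
\[
\P\big(Y(1,1;k,l)\le(1-\eps)\mu(k,l)\big)\le C\exp\big(-c\,\eps^3kl\,(\eps^{-1}\wedge\sqrt{k/l})\big).
\]
\item \textup{(\cite[Theorem 4.2(iii)]{BGZ21}, following \cite{BSS14})} Let $\frac12\le k/l\le2$ and $a>0$. With probability at least $1-Ce^{-ca}$, there is a path from $(0,0)$ to $(k,l)$ of weight at least $\mu(k,l)-al^{1/3}$, all of whose vertices $(i,j)$ satisfy
\[
\min(0,k-l)\le i-j\le\max(0,k-l)+Cl^{2/3}.
\]
\item \textup{(\cite{BF08,BP08}; see \cite[Section 1.2]{BGZ21} for this form)} As $m\to\infty$, the process
\[
x\mapsto2^{-4/3}m^{-1/3}\big[Y\big(\lfloor(2m)^{2/3}x\rfloor(1,-1);(m,m)\big)-4m\big]
\]
converges in finite dimensional distributions to the parabolic Airy$_2$ process $\cA$.
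\end{enumerate}
\end{theorem}

Part 2 is the lower tail bound for paths confined to an $l\times l^{2/3}$ parallelogram, with the parallelogram placed just below the segment from $(0,0)$ to $(k,l)$. In part 3 we only use that the limit exists.

\subsection{An exponential moment bound}

\begin{lemma}\label{L:mgf}
In the model of Definition \ref{D:model}, take vertices $u,v$ with $u_1\le v_1$ and $u_2\le v_2$. Set
\[
\xi=\sum_{i=u_1}^{v_1}\frac1{2\ga_i^2}-\sum_{j=u_2}^{v_2}\frac1{2\ga_j^2},\qquad
\tau=\sum_{i=u_1}^{v_1}\frac1{\ga_i^3}+\sum_{j=u_2}^{v_2}\frac1{\ga_j^3},
\]
and let $\kappa$ be the smallest parameter in these sums. If $\rho\vee0\le a<b\le\kappa/2$, then
\[
\log\E e^{(b-a)L(u;v)}\le\int_a^b\Big[-2\theta|\xi|+\theta^2\tau\Big(1+\frac{2\theta}\kappa\Big)\Big]d\theta.
\]
\end{lemma}

\begin{proof}
By reflection we may assume $\xi\ge0$, and by shifting indices that $u_2=1$. Only the rows $1,\dots,v_2$ matter. We may raise $\rho$ to $a$ in these rows, since this increases the weights.

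Take further independent variables $I_1,\dots,I_{v_1}$, with $I_i\sim\Exp(\ga_i+a)$ for $i<u_1$ and $I_i\sim\Exp(\ga_i+b)$ for $i\ge u_1$. Let $G(i,0)=I_1+\dots+I_i$, and for $j\ge1$ let
\[
G(j,j)=W(j,j)+G(j,j-1),\qquad G(i,j)=W(i,j)+\max\{G(i-1,j),G(i,j-1)\}\quad(i>j).
\]
Writing $J_j=G(v_1,j)-G(v_1,j-1)$, we have
\[
W(u;v)\le G(v)-G(u_1-1,0)=\sum_{i=u_1}^{v_1}I_i+\sum_{j=1}^{v_2}J_j.
\]
Tilt the measure by $\exp\big((b-a)\sum_{i\ge u_1}I_i\big)$. The normalizing constant is $\prod_{i=u_1}^{v_1}\frac{\ga_i+b}{\ga_i+a}$, and after the tilt $I_i\sim\Exp(\ga_i+a)$ for every $i$. The vertical increment of $G$ at $(j,j)$ is $W(j,j)\sim\Exp(\ga_j-a)$. Now sweep the rows from bottom to top, each from left to right, and apply Lemma \ref{L:burke} at each vertex off the diagonal. The increments of $G$ along the boundary of the swept region stay independent, with rate $\ga_i+a$ for a step into column $i$ and rate $\ga_j-a$ for a step into row $j$. In particular, after the tilt the $J_j\sim\Exp(\ga_j-a)$ are independent. Hence
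\[
\E e^{(b-a)W(u;v)}\le\prod_{i=u_1}^{v_1}\frac{\ga_i+b}{\ga_i+a}\prod_{j=1}^{v_2}\frac{\ga_j-a}{\ga_j-b}
=\exp\int_a^b\Big[\sum_{i=u_1}^{v_1}\frac1{\ga_i+\theta}+\sum_{j=1}^{v_2}\frac1{\ga_j-\theta}\Big]d\theta.
\]
To finish, use that $\frac1{\ga\pm\theta}-\frac1\ga\le\mp\frac\theta{\ga^2}+\frac{\theta^2}{\ga^3}\big(1+\frac{2\theta}\ga\big)$ for $0\le\theta\le\ga/2$.
\end{proof}

\subsection{One-point bounds}

From now on we fix $\rho_0\ge0$ and assume $\rho\le\rho_0$. Constants may depend on $\rho_0$. The \textbf{homogeneous model} $(\ga,\rho)$ has $\ga_i=\ga$ for all $i$, where $\ga$ is large. In this model we give the vertex $(i,j)$ the space and time \textbf{coordinates}
\[
(x,s)=\Big(\frac{i-j}{2\ga^2},\ \frac{2j}{\ga^3}\Big).
\]
These form a rectangular grid in $[0,\infty)\times\R$. We name vertices by their coordinates, rounding to the grid when necessary.

\begin{prop}\label{P:one-point}
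Fix $r_0>0$. Let $u=(x,s)$ and $v=(x+\xi,s+r)$ be vertices with $\ga^{-1}\le r\le r_0$ and $|\xi|\le\ga^{1/3}r$. Then, uniformly in $u,v,\rho$ and large $\ga$,
\[
L(u;v)=-\xi^2/r+\cO(r^{1/3}).
\]
When $\xi=0$, the same holds for the best path from $u$ to $v$ whose spatial coordinate stays in $[x,x+Cr^{2/3}]$.
\end{prop}

\begin{proof}
For the upper tail, let $\sigma=|\xi|/r$ and apply Lemma \ref{L:mgf} with $a=\sigma+\rho_0$ and $b=a+r^{-1/3}$. The quantity $\xi$ there is our $\xi$, and $\tau=r+2\xi/\ga+2/\ga^3=r(1+O(\ga^{-2/3}))$. As $b=O(\ga^{1/3})$, the integrand is
\[
-\xi^2/r+r(\theta-\sigma)^2+O(r)=-\xi^2/r+O(r^{1/3}).
\]
Therefore $\E\exp\big(r^{-1/3}(L(u;v)+\xi^2/r)\big)\le C$.

For the lower tail, start the path with a step to the right and end it with a step up. In between, use the path from Theorem \ref{T:inputs}.2 for the weights $2\ga W$. That path avoids the diagonal. The lattice displacement $(k,l)$ from $u$ to $v$ has $l=\ga^3r/2$ and $k-l=2\ga^2\xi$, so
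\[
\frac{\mu(k,l)-2(k+l)}{2\ga}=-\frac{(k-l)^2}{2\ga\,\mu(k,l)}=-\frac{\xi^2}r\big(1+O(\ga^{-2/3})\big)=-\frac{\xi^2}r+O(r).
\]
The fluctuation scale is $l^{1/3}/\ga=O(r^{1/3})$, and the endpoint corrections are $O(1/\ga)$. This gives the lower tail in both statements.
\end{proof}

\subsection{Two-point bounds}

\begin{prop}\label{P:two-point}
Let $K\subset\HH$ be compact. Uniformly in $\rho$, large $\ga$, and pairs of vertices $(u;v),(u';v')\in K$,
\[
L(u;v)-L(u';v')=\cO\big((|u-u'|+|v-v'|)^{1/60}\big),
\]
where distances are measured in space and time coordinates.
\end{prop}

\begin{proof}
Reflection acts on coordinates by $(x,s)\mapsto(x,-s-4x/\ga)$. So, after enlarging $K$, we may assume that $u=u'$ and $v\ne v'$. Let $\eps=|v-v'|^{1/20}$, and note that $\eps\ge\ga^{-3/20}$. We may assume that $\eps$ is small in terms of $K$, since otherwise Proposition \ref{P:one-point} suffices. Write $v=(y,t)$, and take the vertices
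\[
p_-=(0,t-\eps),\qquad p_+=(\eps^{-1},t-\eps),\qquad w=(y,t+\eps^5),\qquad q=(\eps^{-1},t+\eps^5).
\]
Since $\eps^5\ge\ga^{-3/4}$ and $\eps^{-2}\le\ga^{3/10}$, Proposition \ref{P:one-point} applies to every passage time below.

The geodesic $\pi$ from $u$ to $w$ meets one of the three geodesics $p_-\to v'$, $p_+\to v'$ and $p_+\to q$. Indeed, suppose it meets none. Then by ordering it lies to the right of the first, since $p_-$ is on the diagonal. So it lies to the right of $v'$, hence of $p_+$, hence of $q$. But $w$ is to the left of $q$.

Let $E$ be the event that $\pi$ meets the third geodesic. On $E$, the crossing inequality \eqref{E:cross} gives
\[
L(u;w)+L(p_+;q)\le L(u;q)+L(p_+;w).
\]
The left side is $\cO(1)$, and the right side is at most $-c\eps^{-3}+\cO(1)$. So $\P(E)\le C_m\eps^m$ for every $m$, and by Cauchy-Schwarz $(L(u;v)-L(u;v'))\mathbf 1_E=\cO(\eps)$.

Off $E$, the path $\pi$ meets one of the first two geodesics, and \eqref{E:cross} gives
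\[
L(u;w)-L(u;v')\le\max_\pm\big[L(p_\pm;w)-L(p_\pm;v')\big]=\cO(\eps^{1/3}).
\]
Here we used that the two parabolic terms differ by $O(\eps^{-4}\cdot\eps^5)$. Also, concatenating paths at $v$ gives
\[
L(u;v)-L(u;w)\le W(v)-L(v;w)=\cO(\eps).
\]
Thus $(L(u;v)-L(u;v'))_+=\cO(\eps^{1/3})$. Exchanging $v$ and $v'$ completes the proof.
\end{proof}

\section{Subsequential limits and commutation}\label{S:limits}

In this section we pass to subsequential limits and prove \eqref{E:intro-comm}. We work along sequences of parameters with $\ga\to\infty$ and $\rho\le\rho_0$, and leave the index of the sequence out of the notation.

\subsection{Tightness and basic properties}

In the homogeneous model, extend $L$ from the grid by multilinear interpolation in the four coordinates. The bound of Proposition \ref{P:two-point} persists. By this bound, Proposition \ref{P:one-point} and the Kolmogorov-Chentsov criterion, every sequence of homogeneous models is tight for uniform convergence on compact subsets of $\HH$. If the sequence converges in law to a continuous function $\cM$, we call $\cM$ a \textbf{limit along} $(\ga,\rho)$.

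A \textbf{kernel} is a function $\Q_{>0}^2\to(-\infty,\infty]$. We compose kernels by the associative operation
\[
K\diamond K'(x,y)=\sup_{z\in\Q_{>0}}[K(x,z)+K'(z,y)].
\]
Let $\cM_{s,t}$ be the kernel $\cM(\cdot,s;\cdot,t)$, and let $\cM_t$ denote a copy of $\cM_{0,t}$. In a composition of kernels with single subscripts, the factors are always independent.

\begin{lemma}\label{L:properties}
Every limit $\cM$ has the following properties.
\begin{enumerate}[nosep]
\item $\cM_{s,s+t}\eqd\cM_t$, and the kernels $\cM_{s_i,t_i}$ are independent if the intervals $(s_i,t_i)$ are disjoint.
\item $\cM_{r,t}\ge\cM_{r,s}\diamond\cM_{s,t}$ for $r<s<t$.
\item $\cM_t(x,y')+\cM_t(x',y)\le\cM_t(x,y)+\cM_t(x',y')$ for $x\le x'$ and $y\le y'$.
\item $\cM_t(x,y)=-(x-y)^2/t+\cO(t^{1/3})$, uniformly in $x,y$ and bounded $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part passes from the lattice to the continuous limit. Part 1 comes from shift invariance and the independence of rows, and part 2 from concatenating paths. Part 3 comes from ordering and \eqref{E:cross}. Part 4 comes from Proposition \ref{P:one-point} and Fatou's lemma.
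\end{proof}

\subsection{Joining two lattices}

Return to the general model. For $c\in\Z$ and $x,y>0$, define the vertices
\[
e_c(x)=\big(c+1,\ c+1-\lceil2\ga_c^2x\rceil\big),\qquad f_c(y)=\big(c+\lceil2\ga_{c+1}^2y\rceil,\ c\big).
\]
A path that crosses the quadrant $\{(i,j):j\le c<i\}$ enters it at some $e_c(x)$ and leaves it from some $f_c(y)$. Set $\cJ_c(x,y)=L(e_c(x);f_c(y))$. The next lemma says that $\cJ_c$ tends to the identity for $\diamond$, whatever the ratio of the parameters on the two sides of $c$.

\begin{lemma}\label{L:junction}
Suppose that $\ga_j=g$ for $j\le c$ and $\ga_i=g'$ for $i>c$, and that $\kappa=g\wedge g'\to\infty$. Then for fixed $z,R>0$,
\[
\cJ_c(z,z)\cvgp0,\qquad\sup_{0<x,y\le R}\big[\cJ_c(x,y)+\kappa^{1/4}|x-y|\big]\cvgp0.
\]
\end{lemma}

\begin{proof}
It suffices to bound the first quantity from below and the second from above. With $l=\lceil2g^2x\rceil$ and $k=\lceil2g'^2y\rceil$, we have
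\[
\cJ_c(x,y)\eqd\frac{Y(1,1;k,l)}{g+g'}-\frac lg-\frac k{g'},\qquad
\frac{\mu(k,l)}{g+g'}-\frac lg-\frac k{g'}=-\frac{gg'}{g+g'}\Big(\frac{\sqrt l}g-\frac{\sqrt k}{g'}\Big)^2.
\]
When $x=y=z$, the last expression is $O(1/\kappa)$. Apply Theorem \ref{T:inputs}.1 with $\eps=\delta/(g+g')$ for a fixed $\delta>0$, exchanging $k$ and $l$ if necessary. The exponent there is of order $\kappa$, while $\eps\mu(k,l)/(g+g')\to2z\delta$. As $\delta$ is arbitrary, this gives the lower bound.

For the upper bound, apply Lemma \ref{L:mgf} with $a=\kappa^{1/4}$ and $b=2\kappa^{1/4}$. For bounded $x,y$ we have $\xi=y-x+O(\kappa^{-2})$ and $\tau=O(1/\kappa)$, so
\[
\E\exp\Big(\kappa^{1/4}\big[\cJ_c(x,y)+\kappa^{1/4}|x-y|\big]\Big)\le C.
\]
A union bound now handles the $O(\kappa^4)$ points $(x',y')\in(0,R+1]^2$ with coordinates in $\kappa^{-2}\Z$.

Round a general $(x,y)$ up to such a point $(x',y')$. Extend the geodesic for $\cJ_c(x,y)$ down column $c+1$ to $e_c(x')$, and along row $c$ to $f_c(y')$. The first extension has at most $3g^2/\kappa^2$ vertices, and each of them adds its weight minus $1/g$ to $L$. Each such term has mean $\frac1{g+g'}-\frac1g\ge-\kappa/g^2$, so their means total at least $-3/\kappa$. For fixed $x'$, the centered sums form a martingale as $x$ decreases from $x'$. By Doob's inequality, its maximal absolute value has fourth moment $O(\kappa^{-4})$. There are $O(\kappa^2)$ values of $x'$, and the second extension is symmetric. Hence $\sup_{x,y\le R}\,(\cJ_c(x,y)-\cJ_c(x',y'))_+\cvgp0$.
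\end{proof}

\subsection{Commutation}

Let $\cM$ and $\cQ$ be limits along $(\ga,\rho)$ and $(\ga',\rho)$, with the same sequence of finite boundary parameters $\rho$. Fix $s,t>0$, and set
\[
c_0=0,\qquad c_1=\lfloor s\ga^3/2\rfloor,\qquad c_2=c_1+\lfloor t\ga'^3/2\rfloor.
\]
Consider the model with $\ga_i=\ga$ for $c_0<i\le c_1$, with $\ga_i=\ga'$ for $c_1<i\le c_2$, and with $\ga_i=\kappa:=\ga\wedge\ga'$ for all other $i$. Let
\[
Z(x,y)=L(e_{c_0}(x);f_{c_2}(y)).
\]

\begin{prop}\label{P:mixed}
The kernel $Z$ converges in finite dimensional distributions to $\cM_s\diamond\cQ_t$. Moreover, $\E\exp(\cM_s\diamond\cQ_t(x,y))\le C$, where $C$ depends only on $s+t$ and $\rho_0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{L:mgf} to $Z(x,y)$ with $a=\rho_0$ and $b=\rho_0+1$. Here $\xi\to y-x$ and $\tau\to s+t$, so
\begin{equation}\label{E:Zmgf}
\limsup\E e^{Z(x,y)}\le Ce^{-|x-y|}.
\end{equation}
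Thus the second claim follows from the first, by Fatou's lemma.

For $m=1,2$, let $\cT_m(x,y)=L\big(f_{c_{m-1}}(x)+(0,1);\,e_{c_m}(y)-(1,0)\big)$. This only involves weights with both indices in $(c_{m-1},c_m]$, where the model is homogeneous. So $\cT_1$ and $\cT_2$ are independent, and they converge in law to $\cM(\cdot,0;\cdot,s)$ and $\cQ(\cdot,0;\cdot,t)$, uniformly on bounded sets.

Fix $x,y$ and $R>x\vee y$. For $\mathbf z=(z_0,\dots,z_5)\in(0,R]^6$, concatenating five geodesics gives a path $\pi_{\mathbf z}$ from $e_{c_0}(z_0)$ to $f_{c_2}(z_5)$ with
\[
L(\pi_{\mathbf z})=\cJ_{c_0}(z_0,z_1)+\cT_1(z_1,z_2)+\cJ_{c_1}(z_2,z_3)+\cT_2(z_3,z_4)+\cJ_{c_2}(z_4,z_5)+O(1/\kappa).
\]
The blocks have lengths of order $\ga^3$ and $\ga'^3$, much larger than $R\ga^2$ and $R\ga'^2$. So Lemma \ref{L:junction} applies to all three terms $\cJ$. Let $Z^R(x,y)$ be the maximum of $L(\pi_{\mathbf z})$ subject to $z_0=x$ and $z_5=y$. Then
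\begin{equation}\label{E:ZR}
Z^R(x,y)-\sup_{0<z\le R}\big[\cT_1(x,z)+\cT_2(z,y)\big]\cvgp0.
\end{equation}
For the lower bound in \eqref{E:ZR}, take $\mathbf z=(x,x,z,z,y,y)$ with $z$ in a fine finite net. For the upper bound, the three terms $\cJ$ total at most $-\kappa^{1/4}(|z_0-z_1|+|z_2-z_3|+|z_4-z_5|)$, up to an error that vanishes uniformly in probability. In both cases we conclude by the uniform convergence of $\cT_1,\cT_2$ to continuous limits.

It remains to show that
\begin{equation}\label{E:localize}
\lim_{R\to\infty}\limsup\P\big(Z(x,y)\ne Z^R(x,y)\big)=0.
\end{equation}
Let $\Gamma=\pi_{(R,\dots,R)}$. If the geodesic for $Z(x,y)$ avoids $\Gamma$, then by ordering it stays above and to the left of $\Gamma$. It then enters and leaves all three quadrants at points $e_c(z)$ and $f_c(z')$ with $z,z'\le R$, so $Z(x,y)=Z^R(x,y)$. If it meets $\Gamma$, then \eqref{E:cross} gives
\[
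L(\pi_{(x,x,x,x,y,y)})+L(\Gamma)\le Z(x,y)+L(\Gamma)\le Z(x,R)+Z(R,y).
\]
By Lemma \ref{L:junction} and Lemma \ref{L:properties}.4, the left side converges in law to a variable which is $\cO(1)$ uniformly in $R$. By \eqref{E:Zmgf}, the right side exceeds $-R$ with limiting probability $O(e^{-R/2})$. This proves \eqref{E:localize}.
\end{proof}

\begin{corollary}\label{C:commute}
For $\cM$ and $\cQ$ as above, $\cM_s\diamond\cQ_t\eqd\cQ_t\diamond\cM_s$ for all $s,t>0$. Also, for $r<s<t$ we have $\cM_{r,t}=\cM_{r,s}\diamond\cM_{s,t}$ almost surely, and likewise for $\cQ$.
\end{corollary}

\begin{proof}
Swapping the two blocks permutes $\ga_1,\dots,\ga_{c_2}$ and does not move $e_{c_0}(x)$ or $f_{c_2}(y)$. By Proposition \ref{P:perm} it preserves the law of $Z$, so Proposition \ref{P:mixed} gives the first claim.

If we take $\ga'=\ga$, the model is homogeneous and $Z$ also converges to $\cM_{s+t}$. Hence $\cM_s\diamond\cM_t\eqd\cM_{s+t}$. The two sides of the inequality in Lemma \ref{L:properties}.2 therefore have the same law, and so they are equal almost surely.
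\end{proof}

\section{Uniqueness}\label{S:unique}

The goal of this section is the following statement.

\begin{theorem}\label{T:unique}
If $\cM$ and $\cQ$ are limits along $(\ga,\rho)$ and $(\ga',\rho)$, with the same sequence of finite boundary parameters $\rho\le\rho_0$, then $\cM\eqd\cQ$.
\end{theorem}

We first explain why it implies the main theorem.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\ga=(2n)^{1/3}$. The weights $X/(2\ga)$ form the homogeneous model with boundary parameter $(1-2\alpha)\ga$. On compact sets, \eqref{E:Ln} equals $L((x,s)_n;(y,t)_n)+O(1/\ga)$, and the vertex $(x,s)_n$ has coordinates $(x,s)+O(\ga^{-2})$. By tightness, we only need to show that all limits along subsequences have the same law.

In case (ii), $(1-2\alpha)\ga$ is the constant $\rho$, and Theorem \ref{T:unique} applies.

In case (i), the boundary parameter tends to $-\infty$. Fix once and for all a limit $\cQ$ along some sequence $(\ga',-\infty)$, that is, with zero weights on the diagonal. Let $\cM$ be a limit along any sequence $(\ga,\rho)$ with finite $\rho\to-\infty$. After thinning out this second sequence, we may assume that $\rho\le-\ga'^4$ term by term. In a bounded time interval, the diagonal weights of the model $(\ga',\rho)$ then have total mean $O(\ga'^3/\ga'^4)\to0$. So $\cQ$ is also a limit along $(\ga',\rho)$, and Theorem \ref{T:unique} gives $\cM\eqd\cQ$. This proves both convergence and independence of $\alpha$.
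\end{proof}

\subsection{A thin slab seen from its endpoints}

Fix a finite set $F\subset\Q_{>0}$. Choose a rational $\eta>0$ so that the intervals $[y-3\eta,y+3\eta]$, $y\in F$, are disjoint subsets of $(0,\infty)$. Let
\[
D=\{(z,y): y\in F,\ z\in\Q,\ |z-y|\le\eta\}.
\]
Constants may now depend on $F$ and $\eta$. The next lemma compares half-space and full-space LPP by means of barriers; a similar idea is used farther from the boundary in \cite{Zha26}.

\begin{lemma}\label{L:slab}
For small $r>0$, the laws of $\cM_r|_D$ and $\cQ_r|_D$ are within $Cr^2$ in total variation.
\end{lemma}

\begin{proof}
Fix $r$ and $y\in F$, and work in the homogeneous model with $\ga$ large. Let $v$ be the vertex $(y,r)$ and let $m=\lfloor r\ga^3/2\rfloor$. For $|z-y|\le\eta$, let $u_z$ be the vertex obtained from $v$ by the lattice displacement $\lfloor(2m/r)^{2/3}(z-y)\rfloor(1,-1)-(m,m)$. Its coordinates tend to $(z,0)$.

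We claim that with probability at least $1-Cr^2$, all the geodesics $u_z\to v$ stay in the strip $S_y$ of vertices with spatial coordinate in $[y-3\eta,y+3\eta]$. By Proposition \ref{P:one-point}, there are paths $\Gamma_\pm$ from $p_\pm=(y\pm2\eta,-r)$ to $q_\pm=(y\pm2\eta,2r)$ with $L(\Gamma_\pm)=\cO(r^{1/3})$, whose spatial coordinates stay within $Cr^{2/3}<\eta/2$ of $y\pm2\eta$. If the geodesic $u_{y\pm\eta}\to v$ meets $\Gamma_\pm$, then by \eqref{E:cross},
\[
0\le L(u_{y\pm\eta};q_\pm)+L(p_\pm;v)-L(u_{y\pm\eta};v)-L(\Gamma_\pm)=-\frac{\eta^2}{2r}-\frac{4\eta^2}{2r}+\frac{\eta^2}r+\cO(r^{1/3}).
\]
By Chebyshev's inequality this has probability at most $Cr^2$. Geodesics are almost surely unique, so all the geodesics $u_z\to v$ lie between the two extreme ones. This proves the claim.

The bound is uniform under translating the whole picture to the right, since Proposition \ref{P:one-point} is. After a long enough translation no path from $u_z$ to $v$ can reach the diagonal, so the claim also holds for full-space LPP with $\Exp(2\ga)$ weights.

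Passage times restricted to $S_y$ have the same law in half-space and in full-space, and they are independent for distinct $y\in F$. So the joint law of the processes $z\mapsto L(u_z;v)$, $y\in F$, is within $Cr^2$ of the law of independent full-space copies. Total variation distance is lower semicontinuous under weak convergence. By Theorem \ref{T:inputs}.3, the law of $\cM_r|_D$ is therefore within $Cr^2$ of the law of
\[
\big(r^{1/3}\cA_y(r^{-2/3}(z-y)):(z,y)\in D\big),
\]
where the $\cA_y$ are independent copies of $\cA$. The same is true of $\cQ_r|_D$.
\end{proof}

\subsection{The exchange}

\begin{proof}[Proof of Theorem \ref{T:unique}]
By Lemma \ref{L:properties}.1, the composition law in Corollary \ref{C:commute} and continuity, the law of $\cM$ is determined by the laws of the kernels $\cM_t$. The same holds for $\cQ$. So it suffices to prove that $\cM_t|_{F^2}\eqd\cQ_t|_{F^2}$ for each $t>0$ and each finite $F\subset\Q_{>0}$.

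Let $N$ be large and $r=t/N$. For $0\le k\le N$ set
\[
H_k=\cM_{kr}\diamond\cQ_{t-kr},
\]
where a factor of duration zero is omitted. Thus $H_0=\cQ_t$ and $H_N=\cM_t$. For fixed $x,y$,
\begin{equation}\label{E:Hk}
H_k(x,y)=\cO(1)\qquad\text{uniformly in $k$ and $N$.}
\end{equation}
Indeed, the upper tail is controlled by Proposition \ref{P:mixed}. For the lower tail, pass through the point $x+k(y-x)/N$ and use Lemma \ref{L:properties}.4, which also covers $k\in\{0,N\}$.

Fix $k<N$ and let $G=\cM_{kr}\diamond\cQ_{t-(k+1)r}$. By Corollary \ref{C:commute},
\begin{equation}\label{E:last}
H_k\eqd G\diamond\cQ_r,\qquad H_{k+1}\eqd G\diamond\cM_r.
\end{equation}
Let $K$ be either $\cQ_r$ or $\cM_r$, independent of $G$, and let $H=G\diamond K$. For $x,y\in F$ define
\[
\tilde H(x,y)=\sup_{z\in\Q,\ |z-y|\le\eta}[G(x,z)+K(z,y)].
\]
If $|z-y|>\eta$, let $y'\in\{y-\eta,y+\eta\}$ be the point between $y$ and $z$. Lemma \ref{L:properties}.3 gives $K(z,y)+K(y',y')\le K(z,y')+K(y',y)$, and hence
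\[
G(x,z)+K(z,y)\le H(x,y')+K(y',y)-K(y',y').
\]
So if $H(x,y)\ne\tilde H(x,y)$, then for one of the two choices of $y'$,
\[
H(x,y')-H(x,y)\ge K(y',y')-K(y',y)=\eta^2/r+\cO(r^{1/3}).
\]
By \eqref{E:Hk} and Chebyshev's inequality, this has probability at most $Cr^2$.

Now $\tilde H$ is a function of $G$ and $K|_D$. By Lemma \ref{L:slab}, its laws for the two choices of $K$ are within $Cr^2$ in total variation. By \eqref{E:last}, so are the laws of $H_k|_{F^2}$ and $H_{k+1}|_{F^2}$, with $C$ independent of $k$ and $N$. Summing over $k$, the laws of $\cQ_t|_{F^2}$ and $\cM_t|_{F^2}$ are within $Ct^2/N$. Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{remark}
Lemma \ref{L:slab} holds for any two limits, whatever their boundary parameters. The assumption that these parameters agree enters only through the commutation in \eqref{E:last}.
\end{remark}

\section{Open problems}\label{S:open}

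Our proof of \eqref{E:intro-comm} places both prelimits inside one exponential LPP model. It does not directly apply to the Poisson-avoiding metrics of \cite{DZ26}.

\begin{prob}
Show directly that a subsequential limit of the half-space Poisson-avoiding metric commutes in law with $\cL^\rho$, for the matching value of $\rho$.
\end{prob}

The only limit theorem for LPP that we quoted is Theorem \ref{T:inputs}.3, and we used no property of its limit.

\begin{prob}
Can Theorem \ref{T:main} be proved from tail bounds and the Burke property alone?
\end{prob}

\end{document}
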